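\documentclass{amsart}
\usepackage{times}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dX}{\dot{X}}

\begin{document}

\title[Individual invariance principle]
{A short proof of the individual invariance principle for diffusions in a periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a measurable periodic function on $\R^d$ such that $e^V$ and $e^{-V}$ are locally integrable. Ba and Mathieu proved that the diffusion generated by $\frac12e^{V}\mathrm{div}(e^{-V}\nabla\,)$ satisfies the invariance principle from almost every starting point. Their argument goes through a weighted Sobolev inequality, a time change and a heat kernel bound.

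We give a short proof that needs none of the three. The main observation is that every function in the extended Dirichlet space, evaluated along the diffusion on the torus, is almost surely $o(\sqrt t)$. This follows from Doob's inequality, a dyadic truncation and the Borel--Cantelli lemma.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the long-time behavior of the diffusion $(X_t\,;\,t\ge0)$ on $\R^d$ associated with
\[
L:=\tfrac12e^{V}\mathrm{div}(e^{-V}\nabla\,),
\]
where $V$ is measurable and $\Z^d$-periodic. For smooth $V$ this is Brownian motion with drift $-\frac12\nabla V$. In general the process is defined through its Dirichlet form, as recalled in Section \ref{sec:process}.

Write $I_0:=\R^d/\Z^d$ for the torus, $\dX$ for the projection of $X$ on $I_0$, and $P_x$ for the law of the process started at $x$. One asks whether $X^{(\epsilon)}_t:=\epsilon X_{t/\epsilon^2}$ converges in law to a Brownian motion. The statement is called \emph{averaged} if the starting point has a density, and \emph{individual} if it is fixed.

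\medskip

The individual invariance principle is classical for smooth potentials \cite{BLP} and was extended to bounded ones in \cite{L}. Averaged results that allow unbounded potentials are found in \cite{DFGW} and \cite{ZP}. In ergodic random media, quenched invariance principles are known under moment conditions that depend on the dimension: see \cite{ADS,BS} for random walks and \cite{CD} for diffusions. In the periodic case, Ba and Mathieu showed that first moments suffice.

\begin{thm}[Ba and Mathieu \cite{BM}]\label{th:main}
Suppose that $e^V+e^{-V}\in L^1(I_0;dx)$. There is a symmetric positive definite matrix $\bar\sigma$ such that, for almost every $x\in\R^d$, the law of $X^{(\epsilon)}$ under $P_x$ converges weakly on $C([0,\infty);\R^d)$, as $\epsilon\to0$, to the law of a Brownian motion with covariance matrix $\bar\sigma$.
\end{thm}

As usual, the proof looks for a \emph{corrector} $v:I_0\to\R^d$ such that $X_t+v(\dX_t)$ is a martingale. The difficulty is to show that $v(\dX_t)$ is negligible on the scale $\sqrt t$ when the starting point is fixed.

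In \cite{BM}, which is the only earlier proof we know at this level of generality, this is done as follows. A weighted Sobolev inequality is derived from the theory of Muckenhoupt weights. It yields a bounded transition density for a time-changed process. That bound transfers a capacity estimate from the stationary process to a fixed starting point. Finally the time change is undone.

\medskip

We show instead that the corrector is negligible \emph{almost surely} for the stationary process. An almost sure statement passes to almost every starting point by Fubini's theorem, so no information on transition densities is needed.

Adding a constant to $V$ does not change $L$, so we assume that $m(dx):=e^{-V(x)}dx$ is a probability measure on $I_0$. We write $P_m$ for the law of $\dX$ with initial distribution $m$. Let $H_e$ be the space of functions $v\in W^{1,1}(I_0)$ for which there exist $v_n\in C^\infty(I_0)$ with
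\begin{equation}\label{eq:He}
v_n\to v\ \text{ a.e.},\qquad \nabla v_n\to\nabla v\ \text{ in }L^2(m).
\end{equation}
This is the extended Dirichlet space, but we only use the definition just given. No integrability of $v$ with respect to $m$ is required.

\begin{thm}\label{th:growth}
Suppose that $e^V+e^{-V}\in L^1(I_0;dx)$. Every $v\in H_e$ has a Borel version such that, $P_m$-almost surely, $t\mapsto v(\dX_t)$ is continuous and
\[
\lim_{t\to\infty}\frac{v(\dX_t)}{\sqrt t}=0 .
\]
\end{thm}

The reason is that the probability for $|v(\dX)|$ to climb from $2^k$ to $2^{k+1}$ in a time of order $4^k$ is bounded by a multiple of the energy of $v$ in the layer $\{2^k<|v|<2^{k+1}\}$. The layers are disjoint, so these probabilities are summable.

A second simplification concerns the martingale property. In \cite{BM} it is obtained from Fukushima's decomposition, by localizing with reflected processes, because $x+v(x)$ is not a function on the torus. Its complex exponential is one, however, and the ordinary It\^o formula then suffices.

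\medskip

The tools are all classical. The maximal inequality of Lemma \ref{lem:max} is due to Lyons and Zheng \cite{LZ}; see also \cite{T}, and \cite{KV} for a related estimate. It is combined with the Borel--Cantelli lemma in work on escape rates such as \cite{HQ}. Summing energies over dyadic layers is Maz'ya's truncation argument for capacitary inequalities \cite{M}. Recognizing a martingale from its exponential is familiar from \cite{SV}. For transient processes, the behavior of finite energy functions along paths is studied in \cite{ALP}. The plan of controlling the corrector along the path, rather than on large balls, is that of \cite{BM}. Our contribution is the use of these tools to prove Theorem \ref{th:growth}, and the resulting proof of Theorem \ref{th:main}. No result of \cite{BM} is used.

Theorem \ref{th:growth} is proved in Section \ref{sec:growth}, the corrector is built in Section \ref{sec:corr}, and Theorem \ref{th:main} is proved in Section \ref{sec:hom}.

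\section{The Dirichlet form and the process}\label{sec:process}

The hypothesis of Theorem \ref{th:main} is in force from now on. The measures $m$ and $dx$ have the same null sets. Let $\|\cdot\|$ be the norm of $L^2(m)$, for functions or vector fields, and let $\kappa:=\int_{I_0}e^Vdx$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\int_{I_0}|h|\,dx\le\sqrt\kappa\,\|h\| .
\end{equation}
Thus convergence in $L^2(m)$ implies convergence in $L^1(dx)$, and the functions of $L^2(m)$ whose weak gradient is in $L^2(m)$ form a complete space for the norm $(\|f\|^2+\|\nabla f\|^2)^{1/2}$. Let $H$ be the closure of $C^\infty(I_0)$ in this space, and set
\[
\E(f,g):=\frac12\int\nabla f\cdot\nabla g\,dm,\qquad f,g\in H .
\]
When complex functions occur, $\E$ and the dot product are extended bilinearly.

The form $\E$ is Markovian and local on $C^\infty(I_0)$, so $(\E,H)$ is a regular local Dirichlet form \cite[Section 3.1]{FOT}. Every such form is associated with a symmetric Markov process with continuous paths \cite[Theorem 7.2.2]{FOT}. This process is $\dX$. Its law is determined for almost every starting point, and it is conservative because $1\in H$ and $\E(1,1)=0$. For $x\in\R^d$, we start $\dX$ from the projection of $x$ and let $X$ be its continuous lift with $X_0=x$. This is the definition of $P_x$ in \cite{BM}.

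Let $(Q_t)$ be the semigroup of $\dX$, which is symmetric with respect to $m$, and let $L$ now denote its generator in $L^2(m)$. The domain $D(L)$ is dense in $H$, and $\E(f,g)=-\int f\,Lg\,dm$ for $f\in H$ and $g\in D(L)$. Under $P_m$ the process $\dX$ is stationary and reversible. It is also ergodic: a function of $L^2(m)$ fixed by the semigroup satisfies $Lf=0$, hence $\nabla f=0$, and is constant.

Since $P_m=\int P_x\,m(dx)$, we have the following principle:
\begin{equation}\label{eq:fubini}
\text{what holds $P_m$-a.s.\ for $\dX$ holds $P_x$-a.s.\ for almost every $x$.}
\end{equation}

We shall need two rules of calculus. First, multiplication by a function of $C^\infty(I_0)$ is continuous on $H$ and obeys the Leibniz rule. Second, let $v$ and $v_n$ be as in \eqref{eq:He}, and let $\Phi$ be smooth on $\R$ with $\Phi$ and $\Phi'$ bounded. Then
\begin{equation}\label{eq:chain}
\Phi(v_n)\to\Phi(v)\ \text{ in }H,\qquad \nabla\Phi(v)=\Phi'(v)\nabla v .
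\end{equation}
Indeed, both $\|\Phi(v_n)-\Phi(v)\|$ and $\|(\Phi'(v_n)-\Phi'(v))\nabla v\|$ tend to $0$ by dominated convergence, and $\|\Phi'(v_n)(\nabla v_n-\nabla v)\|\to0$ because $\Phi'$ is bounded.

\section{Growth along the paths: proof of Theorem \ref{th:growth}}\label{sec:growth}

We begin with the inequality of Lyons and Zheng, and include its proof.

\begin{lemma}\label{lem:max}
Let $f\in H$ be real and such that $t\mapsto f(\dX_t)$ is $P_m$-a.s.\ continuous. For every $T>0$,
\[
E_m\Big[\sup_{t\le T}|f(\dX_t)-f(\dX_0)|^2\Big]\le 7\,T\,\|\nabla f\|^2 .
\]
\end{lemma}

\begin{proof}
By monotone convergence it is enough to prove the bound with $t$ restricted to a finite set $S\subset[0,T]$. Both sides are then continuous functions of $f\in H$, so we may drop the continuity assumption and take $f\in D(L)$.

The process
\[
Y_t:=f(\dX_t)-f(\dX_0)-\int_0^tLf(\dX_s)\,ds
\]
is a $P_m$-martingale with stationary increments. Taking $h=T/n$ and letting $n\to\infty$, the integral term is $O(h)$ in $L^2(P_m)$ and we find
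\[
E_m[Y_T^2]=\frac Th\,E_m[Y_h^2]=\lim_{h\to0}\frac{2T}h\int f\,(f-Q_hf)\,dm=T\|\nabla f\|^2 .
\]
Let $\hat Y$ be the same functional of the reversed path $(\dX_{T-t}\,;\,t\le T)$. By reversibility it has the law of $Y$. The integrals of $Lf$ cancel in the sum
\[
Y_t+\hat Y_{T-t}-\hat Y_T=2\big(f(\dX_t)-f(\dX_0)\big).
\]
By Doob's inequality, the maximum over $t\in S$ of the modulus of the left side has $L^2(P_m)$ norm at most $(2+2+1)\sqrt T\,\|\nabla f\|$. Since $(5/2)^2\le7$, the lemma follows.
\end{proof}

We now prove Theorem \ref{th:growth}.

\medskip
\textbf{First step:} continuity.

Passing to a subsequence in \eqref{eq:He}, assume that $g_n:=v_{n+1}-v_n$ satisfies $\|\nabla g_n\|\le2^{-n}$. By Lemma \ref{lem:max},
\[
\sum_nE_m\Big[\sup_{t\le T}|g_n(\dX_t)-g_n(\dX_0)|\Big]<\infty\qquad\text{for every }T .
\]
Moreover $v_n(\dX_0)$ converges $P_m$-a.s. Hence, almost surely, the continuous functions $t\mapsto v_n(\dX_t)$ converge locally uniformly. Redefine $v$ as $\lim v_n$ where a finite limit exists, and as $0$ elsewhere. For this version, $t\mapsto v(\dX_t)$ is almost surely continuous.

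\medskip
\textbf{Second step:} growth.

Fix a smooth function $\Phi:\R\to[0,1]$ equal to $0$ on $[-1,1]$ and to $1$ outside $(-2,2)$, with $|\Phi'|\le2$. For $k\ge0$ let $f_k:=\Phi(2^{-k}v)$. By \eqref{eq:chain}, $f_k\in H$ and
\begin{equation}\label{eq:layers}
\sum_k4^k\|\nabla f_k\|^2\le4\sum_k\int_{\{2^k<|v|<2^{k+1}\}}|\nabla v|^2\,dm\le4\|\nabla v\|^2 .
\end{equation}
Fix an integer $n\geq1$ and consider the events
\[
B_k:=\Big\{|v(\dX_0)|\le2^k,\quad\sup_{t\le n4^k}|v(\dX_t)|\ge2^{k+1}\Big\}.
\]
On $B_k$, the continuous process $f_k(\dX_t)$ starts from $0$ and reaches $1$ by time $n4^k$. Lemma \ref{lem:max} and \eqref{eq:layers} give
\[
\sum_kP_m(B_k)\le7n\sum_k4^k\|\nabla f_k\|^2\le28\,n\,\|\nabla v\|^2<\infty .
\]
So almost surely only finitely many $B_k$ occur. As $v(\dX_0)$ is finite, it follows that, for all large $k$,
\[
|v(\dX_t)|<2^{k+1}\le4\sqrt{t/n}\qquad\text{whenever }\ n4^{k-1}\le t\le n4^k .
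\]
Therefore $\limsup_{t\to\infty}|v(\dX_t)|/\sqrt t\le4/\sqrt n$ almost surely. Let $n\to\infty$.\qed

\section{The corrector and the martingale}\label{sec:corr}

Let $\mathcal G$ be the closure of $\{\nabla f:f\in C^\infty(I_0)\}$ in $L^2(m;\R^d)$. Let $\delta_1,\dots,\delta_d$ be the unit vectors, viewed as constant vector fields, and let $\psi_j$ be the orthogonal projection of $\delta_j$ on $\mathcal G^\perp$. Then
\begin{equation}\label{eq:orth}
\int\psi_j\cdot\nabla g\,dm=0\qquad\text{for all }g\in H .
\end{equation}

The field $\psi_j-\delta_j$ belongs to $\mathcal G$. It is thus the limit in $L^2(m)$ of gradients of smooth functions $v_{j,n}$, which we choose with $\int v_{j,n}\,dx=0$. By \eqref{eq:CS} and the ordinary Poincar\'e inequality in $L^1(dx)$, these functions converge in $W^{1,1}(I_0)$, and almost everywhere along a subsequence. Their limit $v_j$ therefore satisfies
\[
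v_j\in H_e,\qquad\psi_j=\delta_j+\nabla v_j .
\]
We take the version of $v_j$ given by Theorem \ref{th:growth}. The \emph{corrector} is $v:=(v_1,\dots,v_d)$.

\begin{prop}\label{prop:mart}
For almost every $x$, the process
\[
M_t:=X_t+v(\dX_t)-X_0-v(\dX_0)
\]
is a continuous local martingale under $P_x$, with
\[
\langle M^j,M^k\rangle_t=\int_0^t(\psi_j\cdot\psi_k)(\dX_s)\,ds .
\]
\end{prop}

\begin{proof}
Fix $p\in2\pi\Z^d$ and put
\[
\psi:=\sum_jp_j\psi_j,\qquad U_t:=p\cdot\big(X_t+v(\dX_t)\big),\qquad A_t:=\int_0^t|\psi|^2(\dX_s)\,ds .
\]
By Theorem \ref{th:growth}, the identity $E_m[A_t]=t\|\psi\|^2$ and \eqref{eq:fubini}, for almost every $x$ the process $U$ is $P_x$-a.s.\ continuous and $E_x[A_t]<\infty$ for all $t$. We show that $U-U_0$ is a local martingale with bracket $A$. The proposition follows by taking $p=2\pi\delta_j$ and $p=2\pi(\delta_j+\delta_k)$.

\medskip
\textbf{First step:} an equation on the torus.

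Because $p\in2\pi\Z^d$, the function $F(y):=e^{ip\cdot(y+v(y))}$ is well defined on $I_0$. Define $F_n$ in the same way, with $v$ replaced by its smooth approximations. By \eqref{eq:chain} and the Leibniz rule, $F_n\to F$ in $H$ and $\nabla F=iF\psi$.

Let $g\in H$ be bounded. Applying \eqref{eq:orth} to $F_ng$ gives
\[
\int F_n\,\psi\cdot\nabla g\,dm=-\int g\,\psi\cdot\nabla F_n\,dm .
\]
Let $n\to\infty$, using bounded convergence on the left, and multiply by $i/2$. We get
\begin{equation}\label{eq:F}
\E(F,g)=\int g\,G\,dm,\qquad\text{where }\ G:=\tfrac12|\psi|^2F\in L^1(m).
\end{equation}

\medskip
\textbf{Second step:} Dynkin's formula.

For bounded $h$, the function $g=\int_0^tQ_sh\,ds$ is bounded and lies in $D(L)$, with $Lg=Q_th-h$. By the symmetry of the semigroup, \eqref{eq:F} becomes
\[
\int h\,(F-Q_tF)\,dm=\int h\,\Big(\int_0^tQ_sG\,ds\Big)\,dm .
\]
As $h$ is arbitrary, this says that for each $t$ the additive functional
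\[
N_t:=F(\dX_t)-F(\dX_0)+\int_0^tG(\dX_s)\,ds
\]
satisfies $E_y[N_t]=0$ for almost every $y$.

By stationarity and \eqref{eq:fubini}, for almost every $x$ we then have $E_{\dX_s}[N_t]=0$, $P_x$-a.s., for all rational $s,t\ge0$. The Markov property shows that $N$ is a $P_x$-martingale along rational times. Since $N$ is continuous and $|N_t|\le2+A_t/2$, it is a continuous martingale, also in the usual augmentation of the natural filtration.

\medskip
\textbf{Third step:} taking the logarithm.

Fix such an $x$. The process $Z_t:=F(\dX_t)=e^{iU_t}$ is a continuous semimartingale, with
\begin{equation}\label{eq:Z}
dZ=dN-\tfrac12Z\,dA .
\end{equation}
Its continuous argument $U$ is then a semimartingale too. Indeed, from any stopping time $\tau$ until $U$ has moved by $1$, we have $U_t=U_\tau+\arcsin\operatorname{Im}(Z_t/Z_\tau)$, and by continuity finitely many such intervals cover any bounded time interval.

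Write $U=U_0+K+C$, where $K$ is a real continuous local martingale, $C$ is real, continuous and of finite variation, and $K_0=C_0=0$. By It\^o's formula,
\[
dZ=iZ\,dK+Z\big(i\,dC-\tfrac12\,d\langle K\rangle\big).
\]
Compare the finite variation part with that in \eqref{eq:Z} and divide by $Z$:
\[
i\,dC-\tfrac12\,d\langle K\rangle=-\tfrac12\,dA .
\]
The imaginary part gives $C=0$, and the real part gives $\langle K\rangle=A$.
\end{proof}

\section{Homogenization: proof of Theorem \ref{th:main}}\label{sec:hom}

Define the symmetric matrix
\[
\bar\sigma_{jk}:=\int\psi_j\cdot\psi_k\,dm .
\]
It is positive definite. Indeed, the gradient of a function of $W^{1,1}(I_0)$ has zero Lebesgue integral, so \eqref{eq:CS} gives, for every $p\in\R^d$,
\[
|p|^2=\Big|\int_{I_0}\big(p+\nabla(p\cdot v)\big)\,dx\Big|^2\le\kappa\,\|p+\nabla(p\cdot v)\|^2=\kappa\;p\cdot\bar\sigma p .
\]

We use the martingale invariance principle in the following form \cite[Chapter 7, Theorem 1.4]{EK}. \emph{Let $M^\epsilon$ be continuous $\R^d$-valued local martingales started at $0$. If $\langle M^{\epsilon,j},M^{\epsilon,k}\rangle_t\to t\bar\sigma_{jk}$ in probability for all $t$, $j$ and $k$, then $M^\epsilon$ converges in law to a Brownian motion with covariance matrix $\bar\sigma$.}

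By the ergodic theorem, Theorem \ref{th:growth} and \eqref{eq:fubini}, for almost every $x$ the following holds $P_x$-a.s.: the path $t\mapsto v(\dX_t)$ is continuous and, as $t\to\infty$,
\begin{equation}\label{eq:limits}
\frac1t\int_0^t(\psi_j\cdot\psi_k)(\dX_s)\,ds\to\bar\sigma_{jk},\qquad\frac{v(\dX_t)}{\sqrt t}\to0 .
\end{equation}
Fix such an $x$ for which Proposition \ref{prop:mart} also holds, and write
\[
X^{(\epsilon)}_t=\epsilon M_{t/\epsilon^2}+\epsilon\big(x+v(\dX_0)-v(\dX_{t/\epsilon^2})\big).
\]
By the first limit in \eqref{eq:limits}, the first term converges in law under $P_x$ to a Brownian motion with covariance matrix $\bar\sigma$. By the second limit and the continuity of $v(\dX)$, the second term tends to $0$ uniformly on bounded time intervals, $P_x$-a.s. This proves Theorem \ref{th:main}.\qed

\section{Conclusion}

Theorem \ref{th:main} rests on the estimate \eqref{eq:layers} and on reversibility. The integrability of $e^V$ enters only through \eqref{eq:CS}. The argument bypasses the Sobolev inequality and the density bound of \cite{BM}, and it does not reprove them.

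\begin{rem}
The proof also covers the extension mentioned at the end of \cite{BM}. There the generator is $\mathrm{div}(a\nabla\,)$, where $a$ is a symmetric, periodic, integrable matrix field with $a\ge e^{-V}\mathrm{Id}$ and $e^V\in L^1(I_0;dx)$. Take $m=dx$, and replace the product $h\cdot h'$ of two vector fields by $2\,h\cdot ah'$ in $\E$, in the norm of vector fields, in the brackets and in $\bar\sigma$. Smooth fields have finite norm because $a$ is integrable, and \eqref{eq:CS} still holds for vector fields. The rest of the proof is unchanged.
\end{rem}

\begin{rem}
Periodicity is used in an essential way: it makes the corrector a function of the stationary process $\dX$. In a general ergodic medium only the gradient of the corrector is stationary, and the truncations $f_k$ are not available.
\end{rem}

\end{document}
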